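\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\cir}{circ}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\df}{def}
\def\se{\subseteq}
\def\sm{\setminus}

\begin{document}
\title{Minimum circumference of $1$-tough graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The circumference of a $1$-tough graph can be as small as logarithmic in its order.
It was recently shown that it cannot be smaller, and Segal and Verstraete asked for the optimal leading constant.
We solve their problem by showing that the minimum circumference of a $1$-tough graph with $n$ vertices is $6\log_3 n+O(1)$.
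The same formula holds for $t$-tough graphs for every $t\le 1$ sufficiently close to one.
We also show that, for fixed $t\le 1$, every $3$-connected $t$-tough graph has a cycle of length at least $(4-o(1))\log_{1+1/t}n$,
and that the factor $4$ cannot be replaced with a larger absolute constant.
\end{abstract}

\section{Introduction}

A graph is {\em $t$-tough} if splitting it into $k\ge 2$ components requires deleting at least $tk$ vertices.
This notion was introduced by Chv\'atal~\cite{chvatal}, and its relation to cycles has been studied extensively;
see the survey~\cite{survey}.
Every Hamiltonian graph is $1$-tough, and Chv\'atal conjectured that sufficiently tough graphs are Hamiltonian.
Segal and Verstraete~\cite{sv-poly} showed that $15$-tough graphs have cycles of polynomial length, and
a proof of Chv\'atal's conjecture has just been announced in~\cite{announce}.
In this paper, we ask how long a cycle is guaranteed by the necessary condition itself, i.e., by toughness one.

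Let $\gamma(t,n)$ be the minimum circumference of a $2$-connected $t$-tough graph with $n$ vertices.
The study of this function was started in 1993 by Broersma, van den Heuvel, Jung and Veldman~\cite{bhjv}.
They showed that $\gamma(t,n)=O(\log n)$ for $t\le 1$ and that $\gamma(t,n)=\Omega(\log n/\log\log n)$ for every fixed $t>0$.
They also conjectured a logarithmic lower bound, which they verified for $3$-connected graphs.
The conjecture was proven in 2026 by Shan~\cite{shan} and by Segal and Verstraete~\cite{sv}.
The latter proof is based on the inequality between tree-depth and circumference of Bria\'nski et al.~\cite{bjm}, and it gives the following.

\begin{theorem}[Segal and Verstraete~\cite{sv}]
\label{thm-sv}
For every fixed $t>0$, it holds that
$$\gamma(t,n)\ge 2\log_{1+1/t}n-O(\log\log n).$$
\end{theorem}

In the other direction, the best known $1$-tough examples are the squares of complete ternary trees,
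which have circumference $6\log_3n+O(1)$; see Kabela~\cite[Proposition 18]{kabela} and the discussion in~\cite{sv}.
The circumference of squares of connected graphs in general was studied by Brandt, M\"uttel and Rautenbach~\cite{bmr}.
Segal and Verstraete~\cite[Problem 1.4]{sv} asked for the limit inferior of $\cir(G)/\log|V(G)|$ over graphs $G$ of toughness one,
where $\cir(G)$ is the circumference and $\log$ is the natural logarithm.
The results just mentioned place it between $2/\log 2\approx 2.885$ and $6/\log 3\approx 5.461$.
Our main result determines $\gamma(1,n)$ up to an additive constant.

\begin{theorem}
\label{thm-main}
There exist constants $t_0<1$ and $K$ such that
$$6\log_3n-K\le\gamma(t,n)\le 6\log_3n+5$$
for every $t\in[t_0,1]$ and every $n\ge 3$.
\end{theorem}

\noindent The graphs that we use for the upper bound have toughness exactly one when $n\ge 5$,
so the answer to the problem of Segal and Verstraete is $6/\log 3$.
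Note that the leading constant in Theorem~\ref{thm-main} does not depend on $t$, unlike that in Theorem~\ref{thm-sv}.
On the way to Theorem~\ref{thm-main}, we double the leading constant of Theorem~\ref{thm-sv} for $3$-connected graphs.

\begin{theorem}
\label{thm-3conn}
For every fixed $t\in(0,1]$, every $3$-connected $t$-tough graph with $n$ vertices has circumference at least
$4\log_{1+1/t}n-O(\log\log n)$.
The factor $4$ cannot be replaced with a larger constant independent of $t$.
\end{theorem}

To prove the lower bound in Theorem~\ref{thm-main}, we decompose the graph along its $2$-cuts and
show that the part behind a $2$-cut has $O(3^{g/3})$ vertices if every path crossing it has at most $g$ inner vertices.
Since the decomposition can be deep, we cannot afford to lose a constant factor at each of its levels.
We avoid such a loss by combining two estimates.
\begin{itemize}
\item The first is an exact inequality for the lengths of longest paths, which resembles Kraft's inequality for prefix codes (Section~\ref{sect-kraft}).
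It is tight for $K_4$, and it is the source of the base $3^{1/3}$.
\item The second is a counting bound for $3$-connected graphs with weighted edges (Section~\ref{sect-count}).
It loses a polynomial factor, but its base is close to $2^{1/2}$, which is smaller than $3^{1/3}$.
\end{itemize}
We put the two estimates together in Section~\ref{sect-lower}.
The constructions for Theorems~\ref{thm-main} and~\ref{thm-3conn} are given in Section~\ref{sect-constr}.

\section{Notation}

This section fixes our terminology and collects the known results that we need.

\subsection{Paths and cycles}

All graphs are finite and simple, and the {\em length} of a path or a cycle is the number of its edges.
We write $\omega(H)$ for the number of components of a graph $H$; the graph with no vertices has none.
A graph $G$ is $t$-tough if $\omega(G-S)\le|S|/t$ whenever $\omega(G-S)\ge 2$.
If $t\le 1$, this inequality then holds for every non-empty set $S$.

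We write $\ell_H(x,y)$ for the maximum length of an $x$--$y$ path in $H$; in particular, $\ell_H(x,x)=0$.
If $W\se V(H)$, a {\em $W$-ear} is a path of length at least two that has both ends in $W$ and no inner vertex in $W$.
We often use the following consequence of Menger's theorem:
if $x$ and $y$ are distinct vertices of a $2$-connected graph $H$, then every edge of $H$ lies on an $x$--$y$ path.
In particular, $\ell_H(x,y)\ge 2$, and any two edges of $H$ lie on a common cycle.

\begin{proposition}
\label{p-dirac}
Let $H$ be a $2$-connected graph that contains a path with $p$ vertices, and let $x$ and $y$ be distinct vertices of $H$.
Then $p\le\cir(H)^2\le 4\ell_H(x,y)^2$.
If $H$ is $3$-connected and $v$ is a third vertex, then $p\le 9\ell_{H-v}(x,y)^2$.
\end{proposition}

\begin{proof}
Dirac~\cite{dirac} showed that $p\le\lceil\cir(H)^2/2\rceil$.
Two disjoint paths from $\{x,y\}$ to a longest cycle, together with the longer arc between their ends,
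show that $\ell_H(x,y)\ge\cir(H)/2$.
For the last claim, apply the first one to $H-v$, which contains a path with at least $(p-1)/2$ vertices.
\end{proof}

Lov\'asz~\cite[Problem 6.67]{lovasz} showed that three pairwise disjoint edges of a $3$-connected graph
lie on a common cycle unless they form an edge cut.
We use his result in the following form.

\begin{proposition}
\label{p-star}
Let $uv$ be an edge of a $3$-connected graph $T$, and let $F$ be a set of at least three other edges.
If no cycle contains $uv$ and two edges of $F$, then all edges of $F$ contain $u$ or all of them contain $v$.
\end{proposition}

\begin{proof}
If two edges $xy$ and $yz$ share a vertex $y$ that is not contained in a third edge,
then the third edge lies on an $x$--$z$ path in $T-y$, so the three edges lie on a cycle.
Hence, for any distinct $e,f\in F$, the edges $uv$, $e$ and $f$ either have a common vertex or form an edge cut.
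Two pairs $\{e,f\}$ of the latter kind are disjoint,
since otherwise the symmetric difference of the two cuts would be an edge cut of size two.
As $|F|\ge 3$, the pairs of the former kind form a connected graph on $F$.
The statement follows because no edge of $F$ contains both $u$ and $v$.
\end{proof}

A {\em fan} from a vertex $a$ to a set $W\not\ni a$ is a set of paths that start at $a$, are otherwise disjoint,
and meet $W$ exactly in their last vertices.
The next proposition follows from the augmenting path proof of Menger's theorem,
since an augmentation never decreases the flow on an arc leaving the source or entering the sink.

\begin{proposition}
\label{p-fan}
Let $T$ be a $3$-connected graph, $W$ a set of at least three of its vertices, and $a\in V(T)\sm W$.
For every fan from $a$ to $W$ with at most two paths, there is a fan from $a$ to $W$ with three paths
that uses all the first edges and all the last vertices of the original fan.
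\end{proposition}

\subsection{Tree-depth}

An {\em elimination forest} of a graph $H$ is a rooted forest on $V(H)$ such that every edge of $H$ joins a vertex to one of its ancestors.
The {\em tree-depth} $\td(H)$ is the minimum number of levels of such a forest.
A depth-first search tree is an elimination forest, so $\td(H)$ is at most the number of vertices of a longest path.
We need the following result of Bria\'nski, Joret, Majewski, Micek, Seweryn and Sharma~\cite[Lemma 4]{bjm}.

\begin{theorem}
\label{thm-bjm}
If $x$ and $y$ are distinct vertices of a $2$-connected graph $H$, then $\td(H-y)\le\ell_H(x,y)$.
\end{theorem}

Toughness limits the growth of the levels of an elimination forest.
The next lemma is a minor variation of the counting argument from~\cite{sv}.

\begin{lemma}
\label{l-levels}
Let $H$ be a graph with tree-depth at most $h$, and let $\alpha>1$ and $s>0$ be such that
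$\omega(H-S)\le(\alpha-1)(|S|+s)$ for every $S\se V(H)$.
For every integer $j\ge 0$, the graph $H$ contains at most $s\alpha^{h-j}$ pairwise disjoint cliques with at least $j+1$ vertices each.
\end{lemma}

\begin{proof}
Let $S_i$ be the union of the first $i$ levels of an optimal elimination forest, where $S_0=\emptyset$.
The vertices of level $i+1$ lie in different components of $H-S_i$.
Hence, $|S_{i+1}|+s\le\alpha(|S_i|+s)$, which gives $|S_i|\le s\alpha^i$.
The vertices of a clique lie on different levels, so a clique with at least $j+1$ vertices meets $S_{\td(H)-j}$.
\end{proof}

\subsection{Decomposition along $2$-cuts}

We refer to~\cite{diestel} for the definition of a tree-decomposition.
The {\em torso} of a node is the subgraph induced by its bag,
with an edge added between any two vertices that also lie together in an adjacent bag.
The following theorem is due to Tutte~\cite{tutte}; see also~\cite[Chapter 12]{diestel}.

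\begin{theorem}
\label{thm-tutte}
Every $2$-connected graph has a tree-decomposition such that any two adjacent bags share exactly two vertices and
every torso is $3$-connected or a cycle.
\end{theorem}

\section{An inequality for longest paths}
\label{sect-kraft}

In this section, we prove the first of our two estimates. For the rest of the paper, we set $\beta=3^{1/3}$.
The numerical bounds that we use are
$$\beta>1.44,\qquad \beta^{-1}<0.694,\qquad \beta^{-2}<0.481\qquad\mbox{and}\qquad\beta^{-4}<0.232.$$

\subsection{Definitions and statement}

Let $H$ be a connected graph and $A\se V(H)$. We think of $A$ as a set of vertices that can be deleted for free.
The {\em value} of a set $S\se V(H)$ and the {\em deficiency} of the pair $(H,A)$ are
$$\val_{H,A}(S)=\omega(H-S)-|S\sm A|\qquad\mbox{and}\qquad\df(H,A)=\max_{S}\val_{H,A}(S)-1.$$
The empty set has value one, so the deficiency is non-negative.
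Adding a vertex to $A$ increases the deficiency by at most one.
For a vertex $x$ of $H$, we further define
$$s^+(H,A,x)=\max_{S\ni x}\val_{H,A}(S),\qquad s^-(H,A,x)=\max_{S\not\ni x}\val_{H,A}(S),$$
and
$$\Psi(H,A,x)=\sum_{a\in A}\beta^{-\ell_H(x,a)}.$$
Finally, let $\kappa(0)=1$, $\kappa(1)=\beta$, and $\kappa(d)=2(d+1)/3$ for $d\ge 2$.
The function $\kappa$ is increasing, and it satisfies
\begin{equation}
\label{eq-kappa}
\kappa(d+1)\le\beta\kappa(d)\quad\mbox{and}\quad\kappa(d)\ge\tfrac23(d+1)\quad\mbox{for $d\ge 0$},\qquad\kappa(d)\le d\quad\mbox{for $d\ge 2$}.
\end{equation}

\begin{theorem}
\label{thm-kraft}
Let $H$ be a connected graph, $A\se V(H)$ and $x\in V(H)$.
\begin{itemize}
\item[(a)] It holds that $\Psi(H,A,x)\le s^+(H,A,x)+s^-(H,A,x)$.
\item[(b)] If $H$ is $2$-connected and $x\in A$, then $\Psi(H,A\sm\{x\},x)\le\kappa(\df(H,A))$.
\end{itemize}
\end{theorem}

The general statement is needed for the induction. Later, we use only the case of deficiency zero, which reads as follows.

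\begin{corollary}
\label{c-kraft}
Let $H$ be a $2$-connected graph and let $x\in A\se V(H)$. If $\omega(H-S)\le|S\sm A|+1$ for every $S\se V(H)$, then
$$\sum_{a\in A\sm\{x\}}3^{-\ell_H(x,a)/3}\le 1.$$
\end{corollary}

\noindent Equality holds when $H=K_4$ and $A=V(H)$.

\subsection{The inductive steps}

Theorem~\ref{thm-kraft} follows from the next two lemmas by induction on the number of vertices.

\begin{lemma}
\label{l-stepb}
If Theorem~\ref{thm-kraft} holds for all graphs with fewer vertices than $H$, then its part (b) holds for $H$.
\end{lemma}

\begin{proof}
Let $d=\df(H,A)$, $J=H-x$, $A'=A\sm\{x\}$ and $\Phi=\Psi(H,A',x)$.
The graph $J$ is connected, and $\df(J,A')\le d$ because $x\in A$.
If $H$ is a triangle, then $\Phi\le 2\beta^{-2}<1$. So, we assume that $J$ has at least three vertices.

If $w$ is a cut vertex of $J$, we call a component of $J-w$ {\em big} if it has at least two vertices.
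An edge of a big component lies on an $x$--$w$ path in $H$.
This path has length at least three, and all its inner vertices belong to that component.
We distinguish three cases.

\medskip
\noindent{\em Case 1: $J$ is $2$-connected.}
For every neighbor $z$ of $x$ and every $a\in A'$, we have $\ell_H(x,a)\ge 1+\ell_J(z,a)$.
As $z$ can be chosen different from $a$, it follows that $\ell_H(x,a)\ge 3$.
If $x$ has a neighbor $z\notin A'$, then part (b) applied to $J$ and $A'\cup\{z\}$ gives
$\Phi\le\beta^{-1}\kappa(d+1)\le\kappa(d)$.

Otherwise, $x$ has two neighbors $z,z'\in A'$, and part (b) applied to $J$ and $A'$ gives
$$\Phi\le\beta^{-1}\kappa(d)+\beta^{-\ell_H(x,z)}.$$
Since $1-\beta^{-1}>0.306$, the right side is at most $\kappa(d)$ if $\ell_H(x,z)\ge 4$ or $d\ge 1$.
Suppose that $d=0$ and $\ell_H(x,z)=3$. Then $J-\{z,z'\}$ is connected because $d=0$.
It has no edge, since such an edge would lie on a $z'$--$z$ path of length at least three in $J$.
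Hence, $J$ has three vertices and $\Phi\le 3\beta^{-3}=1$.

\medskip
\noindent{\em Case 2: $J$ has a cut vertex $w$ such that $J-w$ has two big components.}
For each $a\in A'$, we can go from $x$ to $w$ through a big component that does not contain $a$, and
then follow a longest $w$--$a$ path in $J$.
So, $\ell_H(x,a)\ge 3+\ell_J(w,a)$. By part (a) and (\ref{eq-kappa}),
$$\Phi\le\tfrac13\Psi(J,A',w)\le\tfrac23(d+1)\le\kappa(d).$$

\medskip
\noindent{\em Case 3: $J$ has a cut vertex, but no cut vertex gives two big components.}
The graph obtained from $J$ by deleting all vertices of degree one has no cut vertex,
since such a vertex would give two big components in $J$.
If this graph is a single vertex, i.e., $J$ is a star, we put one of the deleted vertices back.
In this way, we get an induced subgraph $D$ of $J$ that is a single edge or $2$-connected.
We refer to the vertices of $J$ outside $D$ as {\em pendant}.
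There is at least one pendant vertex, and the neighbors of each pendant vertex in $H$ are $x$ and one vertex of $D$.

For $y\in V(D)$, let $L_y$ consist of the pendant vertices adjacent to $y$, together with $y$ itself if $y\in A'$.
The sets $L_y$ cover $A'$. Let
$$Y=\{y\in V(D):L_y\ne\emptyset\}\qquad\mbox{and}\qquad k=\sum_{y\in Y}(|L_y|-1).$$
Every $S\se V(D)$ satisfies
$$\val_{J,A'}(S)=\omega(D-S)+\sum_{y\in S}(|L_y|-1)\ge\val_{D,Y}(S).$$
This shows that $\df(D,Y)\le d$. Taking $S=\{y:|L_y|\ge 2\}$, we also get that
\begin{equation}
\label{eq-k}
k\le d,\quad\mbox{unless $|L_y|\ge 2$ for all $y\in V(D)$, in which case $|V(D)|\le k\le d+1$.}
\end{equation}

Suppose first that $D$ is a single edge. Then $|A'|\le k+2$, and $J$ is a tree with all its leaves adjacent to $x$.
Hence, $\ell_H(x,a)\ge 3$ for every vertex $a$ of $J$, except that only $\ell_H(x,a)\ge 2$ holds when $J$ is a star and $a$ is its center.
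If $d=0$, then $k=0$ by (\ref{eq-k}). So, the exceptional vertex, if it exists, is not in $A'$, and $\Phi\le 2/3$.
Let $d\ge 1$. If $J$ is a star, then $k\le d$ by (\ref{eq-k}) and $\Phi\le(d+1)/3+\beta^{-2}$.
If $J$ is not a star, then $\Phi\le(k+2)/3$.
In both cases, $\Phi\le(d+3)/3\le\kappa(d)$.

Suppose now that $D$ is $2$-connected. Let $z$ be a pendant vertex and $w\in Y$ its neighbor in $D$.
Choose a representative of each non-empty set $L_y$, taking $y$ itself whenever $y\in L_y$.
The $k$ elements of the sets $L_y$ that are not chosen are all pendant.
Paths starting with $xzw$ show that, for $y\ne w$,
$$\ell_H(x,a)\ge 2+\ell_D(w,y)\quad\mbox{for all $a\in L_y$},\qquad\ell_H(x,a)\ge 5\quad\mbox{for pendant $a\in L_y$}.$$
By part (b) applied to $D$, $Y$ and $w$, the representatives of the sets $L_y$ with $y\ne w$ contribute at most $\beta^{-2}\kappa(d)$ to $\Phi$.
The graph $D-w$ lies in a big component of $J-w$.
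So, $\ell_H(x,a)\ge 3$ for all $a\in L_w$, and $\ell_H(x,a)\ge 4$ for pendant $a\in L_w$.
Altogether,
$$\Phi\le\beta^{-2}\kappa(d)+\tfrac13+k\beta^{-4},$$
and it suffices to check that $\frac13+0.232\,k\le 0.519\,\kappa(d)$.
If $d\le 1$, then $k\le d$ by (\ref{eq-k}), and the inequality holds.
If $d\ge 2$, then $k\le d+1$ and $0.519\,\kappa(d)=0.346(d+1)$, so the inequality follows from $0.114\cdot 3>1/3$.
\end{proof}

We next derive part (a) by splitting the graph into its blocks.

\begin{lemma}
\label{l-stepa}
If Theorem~\ref{thm-kraft} holds for all graphs with fewer vertices than $H$ and its part (b) holds for $H$,
then its part (a) holds for $H$.
\end{lemma}

\begin{proof}
We write $\Psi$, $s^+$ and $s^-$ for the quantities associated with $(H,A,x)$.
Removing $x$ from $A$ decreases both $\Psi$ and $s^+$ by one and does not change $s^-$. So, we assume that $x\notin A$.
If $x$ is the only vertex, then $\Psi=0$, $s^+=-1$ and $s^-=1$.
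If $x$ is a cut vertex, write $H$ as a union of two smaller connected graphs that share only $x$.
Each of the quantities $\Psi$, $s^++1$ and $s^--1$ is the sum of the corresponding quantities for the two graphs,
so the statement follows by induction.

It remains to consider the case that $x$ lies in a single block $B$ with at least two vertices.
Note that $s^+\ge 0$ and $s^-\ge 1$.
For a vertex $y\ne x$ of $B$, let $H_y$ be the component of $H-E(B)$ containing $y$, and
let $\Psi_y$, $s^+_y$ and $s^-_y$ be the quantities associated with $(H_y,A\cap V(H_y),y)$. Then
$$\Psi=\sum_{y}\beta^{-\ell_B(x,y)}\Psi_y\qquad\mbox{and}\qquad\Psi_y\le s^+_y+s^-_y.$$
If $B$ is a single edge $xy$, then $s^-\ge s^+_y+1$ and $s^+\ge s^-_y-1$, so $\Psi\le\Psi_y\le s^++s^-$.

Assume that $B$ is $2$-connected. Let $Y$ be the set of the vertices $y\ne x$ of $B$ such that $H_y$ meets $A$, and let $d=\df(B,Y\cup\{x\})$.
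For $y\in Y$, set $h_y=\max\{s^+_y,s^-_y-1\}\ge 0$, and let $h$ be the sum of these numbers.
We have $\Psi_y\le 1+2h_y$ and $\ell_B(x,y)\ge 2$ for $y\in Y$. Hence, part (b) applied to $B$ gives
\begin{equation}
\label{eq-psi}
\Psi\le\kappa(d)+2\beta^{-2}h\le\kappa(d)+h.
\end{equation}

We now relate $h$ to $s^+$ and $s^-$.
For each $y\in Y$, choose a set $S_y\se V(H_y)$ attaining the maximum in the definition of $h_y$, taking $S_y=\emptyset$ if $h_y=0$.
The union $S$ of these sets satisfies
$$\val_{H,A}(S)=\omega(B-S)+h\qquad\mbox{and}\qquad\val_{H,A}(S\cup\{x\})=\omega(B-S-x)+h-1.$$
If $B-S-x$ has no vertices, then $h\ge|V(B)|-1\ge 2$. Consequently,
\begin{equation}
\label{eq-h}
s^-\ge h+1,\qquad\mbox{and}\qquad s^+\ge 1\mbox{ if }h\ge 1.
\end{equation}

To relate $d$ to $s^+$ and $s^-$, let $S'\se V(B)$ be a set with value $d+1$ with respect to $(B,Y\cup\{x\})$.
For each $y\in S'\cap Y$, either $y\in A$ or $H_y-y$ contains a component of $H-S'$.
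So, if $x\in S'$, then $s^+\ge\val_{H,A}(S')\ge d$.
If $x\notin S'$, then $s^-\ge\val_{H,A}(S')\ge d+1$, and $s^+\ge d-1$ since adding a vertex to a set decreases its value by at most two.
In both cases,
\begin{equation}
\label{eq-d}
s^++1\ge d\qquad\mbox{and}\qquad s^++s^-\ge d+1.
\end{equation}

If $\kappa(d)\le s^++1$, the statement follows from (\ref{eq-psi}) and (\ref{eq-h}).
By (\ref{eq-kappa}) and (\ref{eq-d}), the only other possibility is that $d=1$ and $s^+=0$.
Then $h=0$ by (\ref{eq-h}), and $\Psi\le\beta<2\le s^++s^-$.
\end{proof}

\section{Counting edges in $3$-connected graphs}
\label{sect-count}

In this section, we prove the second estimate and deduce the bound in Theorem~\ref{thm-3conn}.
Fix $t\in(0,1]$ and let $\alpha=1+1/t$.

A {\em weighted graph} is a graph $T$ together with a non-negative integer $g(e)$ for each edge $e$.
An edge $e$ will later stand for a path with $g(e)$ inner vertices.
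Accordingly, the {\em weight} $\lambda(P)$ of a path or a cycle $P$ is the sum of $g(e)+1$ over its edges.
For $S\se V(T)$, let $\nu(S)$ be the number of edges $e$ with $g(e)>0$ that have both ends in $S$.
We say that the weighted graph is {\em $t$-tough} if
$$\omega(T-S)+\nu(S)\le(\alpha-1)|S|\qquad\mbox{for every non-empty $S\se V(T)$.}$$

We start with counting vertices that lie on ears with prescribed ends.

\begin{lemma}
\label{l-two}
Let $T$ be a $t$-tough weighted graph, $W\se V(T)$, and $x,y\in W$ distinct vertices.
Let $m$ and $j$ be non-negative integers such that every $W$-ear with ends $x$ and $y$ has weight at most $m$.
Suppose that each vertex $a$ of a set $X\se V(T)\sm W$ is incident with an edge $e(a)$ that lies on such an ear and satisfies $g(e(a))\ge j$.
If $j>0$, suppose also that these edges are distinct.
Then $|X|\le|W|\alpha^{m-j}$.
\end{lemma}

\begin{proof}
We may assume that $X\ne\emptyset$.
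Let $T'$ be obtained from $T-(W\sm\{x,y\})$ by adding the edge $xy$ if it is absent, and let $H$ be the block of $T'$ containing $xy$.
This block is the union of $xy$ and all $W$-ears with ends $x$ and $y$.
For each edge $e\ne xy$ of $H$, add a clique $K_e$ with $g(e)$ new vertices and join all of them to both ends of $e$.
The resulting graph $H^*$ is $2$-connected.

An $x$--$y$ path in $H^*$ can visit $K_e$ only in a single segment between the ends of $e$.
If the path is not the edge $xy$, then replacing each such segment with $e$ gives a $W$-ear whose weight is at least the length of the path.
Hence, $\td(H^*-y)\le m$ by Theorem~\ref{thm-bjm}.

Let $S\se V(H^*-y)$, and set $S_1=(S\cap V(H))\cup\{y\}$ and $S_2=S_1\cup(W\sm\{x\})$.
Each component of $H^*-y-S$ either contains a component of $H-S_1$ or lies in a clique $K_e$ such that both ends of $e$ are in $S_1$.
Since $H$ is a block of $T'$, different components of $H-S_1$ lie in different components of $T'-S_1=T-S_2$. Therefore,
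$$\omega(H^*-y-S)\le\omega(T-S_2)+\nu(S_2)\le(\alpha-1)(|S|+|W|).$$
Each $a\in X$ forms a clique of $H^*-y$ together with $j$ vertices of $K_{e(a)}$, and these cliques are pairwise disjoint.
The statement now follows from Lemma~\ref{l-levels}.
\end{proof}

Segal and Verstraete~\cite{sv} gained the factor two in Theorem~\ref{thm-sv} by comparing the ears of a longest cycle with the cycle itself.
The next lemma gains another factor two in $3$-connected graphs.
The reason is that each vertex outside an ear of maximum weight lies on two further ears, whose weights are bounded by complementary parts of it.

\begin{lemma}
\label{l-count}
Let $T$ be a $t$-tough weighted graph that is $3$-connected or a cycle, and let $p$ be the number of vertices of a longest path in $T$.
Let $Z\se V(T)$ be a set with $2\le|Z|\le p$, and let $m$ be a real number such that every $Z$-ear has weight at most $m$.
For every integer $j$ with $0\le j\le m$, the number of edges $e$ with $g(e)\ge j$ is at most
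$$33\,\alpha\,p^6\,\alpha^{(m-j)/2}.$$
\end{lemma}

\begin{proof}
If $T$ is a cycle, it has only $p$ edges. So, assume that $T$ is $3$-connected.
Fix a depth-first search tree of $T$, and assign each edge to its end farther from the root.
Each vertex is assigned fewer than $p$ edges.
Let $A$ be the set of vertices that are assigned an edge $e$ with $g(e)\ge j$, and choose one such edge $e(a)$ for each $a\in A$.
These edges are distinct.
We will show that
\begin{equation}
\label{eq-comp}
|A\cap V(C)|\le 33\,p^4\,\alpha^{(m-j)/2}
\end{equation}
for every component $C$ of $T-Z$.
Since $|Z|\le p$ and $T-Z$ has at most $(\alpha-1)p$ components, this gives $|A|\le 33\,\alpha\,p^5\alpha^{(m-j)/2}$, and the lemma follows.

Fix $C$. It has at least two neighbors in $Z$, so there is a $Z$-ear with its inner vertices in $C$.
Let $Q$ be such an ear of maximum weight, let $q$ and $q'$ be its ends, and set $W=Z\cup V(Q)$. Note that $3\le|W|\le 2p$.
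Consider a vertex $a\in A\cap V(C)$ that is not on $Q$.

We claim that there is a fan from $a$ to $W$ with three paths that uses the edge $e(a)$ and has an end at an inner vertex of $Q$.
Let $R_1$ be a path that starts at $a$ with the edge $e(a)$ and stops at its first vertex in $W$; it exists because $T-a$ is connected.
Let $R_2$ be a path in $C$ that starts at $a$ and stops at its first vertex on $Q$.
If the two paths share only $a$, they form a fan.
Otherwise, follow $R_1$ up to the last vertex of $R_2$ that lies on $R_1$, and then continue along $R_2$; this gives a fan with a single path.
In both cases, the claim follows from Proposition~\ref{p-fan}.

Order $Q$ from $q$ to $q'$. The three ends of the fan can be named $x$, $y$ and $z$ in such a way that
\begin{itemize}
\item $y$ is an inner vertex of $Q$,
\item $x$ is an inner vertex of $Q$ that precedes $y$, or $x\in Z\sm\{q'\}$, and
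\item $z$ is an inner vertex of $Q$ that follows $y$, or $z\in Z\sm\{q\}$.
\end{itemize}
This is clear if no end is in $Z$. If exactly one end is in $Z$, we name it $x$ unless it is $q'$, in which case we name it $z$.
If two ends are in $Z$, at least one of their two orderings satisfies $x\ne q'$ and $z\ne q$.

Let $m_1$ and $m_2$ be the weights of the parts of $Q$ before and after $y$, so $m_1+m_2\le m$.
Consider any $W$-ear $R$ with ends $x$ and $y$; its inner vertices lie in $C$.
If $x$ is an inner vertex of $Q$, we replace the part of $Q$ between $x$ and $y$ with $R$.
If $x\in Z\sm\{q'\}$, we replace the whole part of $Q$ before $y$ with $R$.
In both cases, we get a $Z$-ear with its inner vertices in $C$, so $\lambda(R)\le m_1$ by the choice of $Q$.
Symmetrically, every $W$-ear with ends $y$ and $z$ has weight at most $m_2$.

The fan contains a $W$-ear with ends $x$ and $y$ and a $W$-ear with ends $y$ and $z$.
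Both pass through $a$, and at least one of them contains $e(a)$.
The {\em type} of $a$ consists of the triple $(x,y,z)$ and the choice of one of the two ears that contains $e(a)$.
There are at most $2|W|^3\le 16p^3$ types.
Let $X$ be the set of all vertices of one type, say with $e(a)$ on the ear with ends $x$ and $y$; the other case is symmetric.
We apply Lemma~\ref{l-two} to $x$ and $y$ with the parameters $m_1$ and $j$, and to $y$ and $z$ with the parameters $m_2$ and $0$. This yields
$$|X|\le|W|\min\{\alpha^{m_1-j},\alpha^{m_2}\}\le 2p\,\alpha^{(m-j)/2}.$$
Summing over the types and adding the at most $p$ vertices of $Q$, we obtain (\ref{eq-comp}).
\end{proof}

The bound in Theorem~\ref{thm-3conn} is an immediate consequence of the next corollary.

\begin{corollary}
\label{c-3conn}
A $3$-connected $t$-tough graph with circumference $c$ has at most $33\,\alpha\,c^{12}\alpha^{c/4}$ vertices.
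\end{corollary}

\begin{proof}
Set $g(e)=0$ for all edges, and let $Z$ be the vertex set of a longest cycle.
A $Z$-ear forms a cycle with the longer arc between its ends, so its length is at most $c/2$.
We have $p\le c^2$ by Proposition~\ref{p-dirac}.
Lemma~\ref{l-count} with $m=c/2$ and $j=0$ bounds the number of edges, which is at least the number of vertices.
\end{proof}

\section{The lower bound}
\label{sect-lower}

We now prove the lower bound in Theorem~\ref{thm-main}. We begin by fixing the constants.
Let $\alpha=41/20$, $\rho=\sqrt\alpha$ and $\theta=\rho/\beta$. Since $\beta^2>2.07$, we have $\theta<1$. Also note that $33\alpha<70$.
Choose an integer $p_0\ge 3$ such that
\begin{equation}
\label{eq-p0}
70\,\rho\,p^6\sum_{\delta\ge\sqrt p/3}\theta^\delta\le 1\qquad\mbox{for every $p\ge p_0$,}
\end{equation}
where the sum is over integers $\delta$. Set $N=3^{p_0}$ and $t_0=(N+1)/(N+2)$.

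Throughout this section, $G$ is a $2$-connected $t_0$-tough graph with $n$ vertices and circumference $c$.
Since $t_0\ge 20/21$ and $N/t_0<N+1$, every non-empty set $S\se V(G)$ satisfies
\begin{equation}
\label{eq-tough}
\omega(G-S)\le(\alpha-1)|S|,\qquad\mbox{and}\qquad\omega(G-S)\le|S|\ \mbox{ if }|S|\le N.
\end{equation}

\subsection{Torsos as weighted graphs}

Fix a tree-decomposition of $G$ given by Theorem~\ref{thm-tutte}.
Consider an edge of the decomposition tree, and let $x$ and $y$ be the two vertices shared by its bags.
The edge splits $V(G)\sm\{x,y\}$ into two sets with no edges between them, which we call {\em sides}.
Both sides are non-empty because every bag has at least three vertices.
By (\ref{eq-tough}), they are the two components of $G-\{x,y\}$, and each of them has neighbors $x$ and $y$.
The {\em span} of a side is the maximum number of inner vertices of an $x$--$y$ path whose inner vertices all lie in that side.

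Let $T$ be the torso of a node. We call an edge $e=xy$ of $T$ {\em virtual} if $x$ and $y$ also lie together in an adjacent bag.
This bag is unique, since otherwise $G-\{x,y\}$ would have at least three components.
Let $C_e$ be the corresponding side that is disjoint from $T$, and let $g(e)\ge 1$ be its span.
For the other edges of $T$, set $C_e=\emptyset$ and $g(e)=0$.
The sets $C_e$ partition $V(G)\sm V(T)$.

Every path or cycle $P$ in $T$ gives a path or a cycle of length $\lambda(P)$ in $G$,
which is obtained by replacing each virtual edge $e$ with a longest path through $C_e$.
Conversely, every path in $G$ between two vertices of $T$ gives a path in $T$ on a subset of its vertices.
So, for every $S\se V(T)$, different components of $T-S$ lie in different components of $G-S$.
In addition, $C_e$ is a component of $G-S$ whenever $e$ is a virtual edge with both ends in $S$. Hence,
\begin{equation}
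\label{eq-torso}
\omega(T-S)+\nu(S)\le\omega(G-S).
\end{equation}
In particular, every torso is a $(20/21)$-tough weighted graph, so Lemma~\ref{l-count} applies to it with our value of $\alpha$.

\subsection{The size of a side}

The next lemma compares the span of a side with the spans of the sides on the next level of the decomposition.
For an integer $g\ge 1$, let
$$\eta_g=70\,\rho\,(2g+2)^{12}\,\frac{\theta^{g/2}}{1-\theta}.$$

\begin{lemma}
\label{l-step}
Let $T$ be a torso and $uv$ a virtual edge of $T$. Let $g$ be the span of the side opposite to $C_{uv}$.
Then $g(e)\le g-1$ for every edge $e\ne uv$ of $T$, and
$$\sum_{e\in E(T)\sm\{uv\}}\beta^{g(e)}\le(1+\eta_g)\beta^g.$$
\end{lemma}

\begin{proof}
Every $u$--$v$ path in $T$ other than the edge $uv$ has weight at most $g+1$.
Each edge $e\ne uv$ lies on such a path, which gives $g(e)\le g-1$.
Let $p$ be the number of vertices of a longest path in $T$; we have $p\le(2g+2)^2$ by Proposition~\ref{p-dirac}.
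Apply Lemma~\ref{l-count} with $Z=\{u,v\}$ and $m=g+1$.
For each $\delta\in\{1,\ldots,g\}$, there are at most $70p^6\rho^{\delta+1}$ edges $e$ with $g(e)=g-\delta$, and so
\begin{equation}
\label{eq-level}
\sum_{e:\ g(e)=g-\delta}\beta^{g(e)}\le 70\,\rho\,p^6\,\theta^\delta\beta^g.
\end{equation}
Summing over $\delta>g/2$, we get that the edges $e$ with $g(e)<g/2$ contribute at most $\eta_g\beta^g$ to the sum in the statement.

Let $F$ be the set of edges $e\ne uv$ with $g(e)\ge g/2$; all of them are virtual. It remains to show that
\begin{equation}
\label{eq-heavy}
\sum_{e\in F}\beta^{g(e)}\le\beta^g.
\end{equation}
This is clear if $|F|\le 1$, so assume that $|F|\ge 2$.
No $u$--$v$ path contains two edges of $F$, as its weight would be at least $g+2$. In particular, $T$ is not a cycle, and so it is $3$-connected.

Each edge $e\ne uv$ lies on a $u$--$v$ path of length at least three.
This is clear if $e$ is disjoint from $uv$. If, say, $e=va$, it follows from $\ell_{T-v}(u,a)\ge 2$.
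Hence, $g(e)\le g-2$, and (\ref{eq-heavy}) holds when $|F|=2$ because $2<\beta^2$.

Let $|F|\ge 3$. By Proposition~\ref{p-star} and by symmetry, we may assume that all edges of $F$ contain $v$.
Let $H=T-v$, and let $A$ consist of $u$ and all vertices $a$ with $va\in F$.
A longest $u$--$a$ path in $H$ followed by the edge $av$ has weight at most $g+1$, so
\begin{equation}
\label{eq-gap}
g-g(va)\ge\ell_H(u,a)\qquad\mbox{for every $va\in F$.}
\end{equation}
If $p\ge p_0$, then $g-g(e)\ge\sqrt p/3$ for every $e\in F$ by (\ref{eq-gap}) and Proposition~\ref{p-dirac}.
In this case, (\ref{eq-heavy}) follows from (\ref{eq-level}) and (\ref{eq-p0}).

If $p<p_0$, then $\td(T)<p_0$, and Lemma~\ref{l-levels} with $s=1$ and $j=0$ gives $|V(T)|\le\alpha^{p_0}\le N$.
Every vertex of $A$, including $u$, is joined to $v$ by a virtual edge.
So, (\ref{eq-torso}) and (\ref{eq-tough}) applied to $S\cup\{v\}$ yield
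$$\omega(H-S)+|S\cap A|\le|S|+1\qquad\mbox{for every $S\se V(H)$.}$$
This is the assumption of Corollary~\ref{c-kraft} for the $2$-connected graph $H$.
By (\ref{eq-gap}) and the corollary,
$$\sum_{e\in F}\beta^{g(e)}\le\beta^g\sum_{a\in A\sm\{u\}}\beta^{-\ell_H(u,a)}\le\beta^g.\qedhere$$
\end{proof}

The numbers $\eta_g$ have a finite sum. Hence, the losses in Lemma~\ref{l-step} accumulate to the absolute constant
$\Lambda=\prod_{g\ge 1}(1+\eta_g)$.

\begin{corollary}
\label{c-side}
Every side $C$ with span $g$ satisfies $|C|+1\le\Lambda\beta^g$.
\end{corollary}

\begin{proof}
Let $\Lambda_0=1$ and $\Lambda_g=(1+\eta_g)\Lambda_{g-1}$.
We show that $|C|+1\le\Lambda_g\beta^g$ by induction on $g$, regarding the empty set as a side with span zero.
For $g\ge 1$, let $T$ be the torso and $uv$ its virtual edge such that $C$ is the side opposite to $C_{uv}$.
The set $C$ consists of $V(T)\sm\{u,v\}$ and the sets $C_e$ with $e\ne uv$.
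The torso $T$ has at least $|V(T)|-1$ edges other than $uv$. So, by induction and Lemma~\ref{l-step},
$$|C|+1\le\sum_{e\ne uv}(|C_e|+1)\le\Lambda_{g-1}\sum_{e\ne uv}\beta^{g(e)}\le\Lambda_g\beta^g.\qedhere$$
\end{proof}

\subsection{The central torso}

It remains to apply Corollary~\ref{c-side} around a suitably chosen torso.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm-main}]
Every $t$-tough graph with $t\ge t_0$ is $t_0$-tough. So, it suffices to show that the graph $G$ satisfies
$n=O(\beta^{c/2})=O(3^{c/6})$ with an absolute implicit constant.

If an edge of the decomposition tree has a side with more than $n/2$ vertices, direct the edge towards this side.
Some node has no outgoing edge. Its torso $T$ satisfies $|C_e|\le n/2$ for all its edges $e$.
Let $uv$ be an edge of $T$ with $g(uv)$ maximum.
Since $T$ has at least as many edges as vertices, $n$ is at most the sum of $|C_e|+1$ over all edges $e$ of $T$.
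Corollary~\ref{c-side} now gives
\begin{equation}
\label{eq-top}
n/2-1\le\Lambda\sum_{e\ne uv}\beta^{g(e)}.
\end{equation}
Every cycle of $T$ has weight at most $c$, and every edge $e\ne uv$ lies on a cycle with $uv$. Hence, $g(e)\le c/2$ for all $e\ne uv$.

Fix an integer $j$ with $0\le j\le c/2$, and let $\delta=c/2-j$. Let $F_j$ be the set of edges $e\ne uv$ with $g(e)=j$, and
let $p$ be the number of vertices of a longest path in $T$.
We claim that $|F_j|\le 2$ or $p\le(6\delta)^2$.
If $j\le c/3$, then $p\le c^2\le(6\delta)^2$ by Proposition~\ref{p-dirac}.
Suppose that $j>c/3$ and $|F_j|\ge 3$.
No cycle of $T$ contains $uv$ and two edges of $F_j$, as its weight would exceed $c$.
So, $T$ is $3$-connected, and by Proposition~\ref{p-star} we may assume that $F_j$ contains an edge $va$.
A longest $u$--$a$ path in $T-v$ forms a cycle with the edges $av$ and $vu$, which implies that $\ell_{T-v}(u,a)\le c-2j=2\delta$.
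Proposition~\ref{p-dirac} again gives $p\le(6\delta)^2$, and the claim is proven.

Let $Z$ be the vertex set of a cycle of maximum weight in $T$.
A $Z$-ear forms a cycle with the heavier arc between its ends, so its weight is at most $c/2$.
Lemma~\ref{l-count} with $m=c/2$ and the claim yield
$$|F_j|\le 2+70\,(6\delta)^{12}\rho^\delta.$$
Consequently,
$$\sum_{e\ne uv}\beta^{g(e)}=\sum_{j}|F_j|\,\beta^j\le\beta^{c/2}\sum_{\delta}\left(2\beta^{-\delta}+70\,(6\delta)^{12}\theta^\delta\right),$$
where $\delta$ ranges over all non-negative multiples of $1/2$.
The last series converges to an absolute constant, so $n=O(\beta^{c/2})$ by (\ref{eq-top}).
\end{proof}

\section{Tough graphs with no long cycles}
\label{sect-constr}

In this section, we finish the proofs of Theorems~\ref{thm-main} and~\ref{thm-3conn} by presenting the matching constructions.

\subsection{Toughness one}

The upper bound $6\log_3n+O(1)$ is not new: it is attained by the squares of ternary trees~\cite{kabela,sv}.
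For completeness, we give a variant that is easy to verify for every $n$.

\begin{proposition}
\label{p-upper}
For every $n\ge 3$, there is a $2$-connected $1$-tough graph with $n$ vertices and circumference at most $6\log_3n+5$.
If $n\ge 5$, its toughness is exactly one.
\end{proposition}

\begin{proof}
Consider the infinite rooted tree in which every vertex has three children, and
let $R$ be the subtree formed by its first $n-1$ edges in the breadth-first order.
The depth $h$ of $R$ satisfies $3^{h-1}\le n$.
Let $G$ be obtained from the line graph $L$ of $R$ by adding a vertex $w$ adjacent to all other vertices. The graph $G$ is $2$-connected.

A set $S$ that disconnects $G$ consists of $w$ and $|S|-1$ edges of $R$.
Removing these edges splits $R$ into $|S|$ subtrees, and the components of $G-S$ correspond to those subtrees that have an edge.
Hence, $G$ is $1$-tough.
If $n\ge 5$, then $R$ has an edge incident with no leaf, and deleting this edge and $w$ from $G$ leaves two components.

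The blocks of $L$ are cliques with at most four vertices, and they correspond to the non-leaf vertices of $R$.
The blocks used by a path in $L$ correspond to a path of non-leaf vertices in $R$, so there are at most $2h-1$ of them.
The path uses at most three edges from each block.
It follows that $\cir(G)\le 3(2h-1)+2\le 6\log_3n+5$.
\end{proof}

\subsection{Three-connected graphs}

Segal and Verstraete~\cite{sv} showed that the factor $2$ in Theorem~\ref{thm-sv} is optimal as $t\to 0$
by adding one universal vertex to a tree. For Theorem~\ref{thm-3conn}, we add two.

Let $k\ge 2$, and let $G$ be obtained from the complete $k$-ary tree of depth $h\ge 1$ by adding two vertices adjacent to all other vertices.
The graph $G$ is $3$-connected.
A set $S$ that disconnects $G$ contains both new vertices, so $\omega(G-S)\le k(|S|-2)+1$, and $G$ is $(1/k)$-tough.
A cycle of $G$ is covered by the two new vertices and at most two paths of the tree. Hence,
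$$\cir(G)\le 4h+4\le 4\log_k|V(G)|+4.$$
Since $\log(k+1)/\log k$ tends to one as $k\to\infty$, the factor $4$ in Theorem~\ref{thm-3conn} cannot be increased.

\section{Concluding remarks}

Theorem~\ref{thm-main} has a counterpart for paths.
Every traceable graph $G$ satisfies $\omega(G-S)\le|S|+1$ for all $S\se V(G)$.
Adding a universal vertex to a graph with this property gives a $1$-tough graph.
Hence, every $n$-vertex graph with this property has a path of length at least $6\log_3n-O(1)$.
The line graphs from Proposition~\ref{p-upper} show that this is tight up to the additive constant.

We have not tried to optimize the constants in Theorem~\ref{thm-main}, and our $t_0$ is extremely close to one.
The formula fails for $t=1/2$, since a complete binary tree with a universal vertex added is $(1/2)$-tough and has circumference $2\log_2n+O(1)$.
It would be interesting to find the infimum of the values of $t$ for which $\gamma(t,n)=6\log_3n+O(1)$.

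Finally, $4/\log 2>6/\log 3$, so Theorem~\ref{thm-3conn} implies that
large $1$-tough graphs whose circumference is asymptotically minimum are not $3$-connected.
We do not know the optimal leading constant for $3$-connected $1$-tough graphs.

\end{document}
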